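\documentclass[11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sep}{Sep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Separation profiles, amenability and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Le Coz \& Gournay: a finitely generated
solvable group with separation profile $O(n^{1-\eps})$ is virtually nilpotent.
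The proof consists of one cut, one geometric series and one count of translates.
It needs no prior upper bound on the isoperimetric profile, so it applies to
every amenable group, and it gives the sharp bound $O(r^{1/\eps})$ on the growth.
We also recover their general comparison between separation and isoperimetry,
without its hypothesis on optimal sets.
\end{abstract}

%____________________
\section{Introduction}
%____________________

Benjamini, Schramm \& Tim\'ar \cite{BST} attached to each graph of bounded degree
a function, the separation profile, which records how hard it is to cut its finite
subgraphs in half. Up to constants, this function can only increase under a regular
map, that is, a Lipschitz map whose fibres have bounded size. Lower bounds on it are
therefore obstructions to embeddings. We work with the equivalent form found by
Hume \cite{H}, in which $h$ is the Cheeger constant (see \S\ref{sdef}).

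\begin{defn}[Separation profile]
$\displaystyle \Sep(n)=\max_{1\le|F|\le n}|F|\,h(F)$, where $F$ runs over sets of vertices.
\end{defn}

Le Coz \& Gournay \cite{LG} bounded $\Sep$ from below in terms of the isoperimetric
profile $\Lambda$. This led them to the following gap theorem
\cite[Theorems 1.7 and 4.19]{LG}. (All numbers quoted from \cite{LG} refer to its
arXiv version of October 2019.)

\begin{thm}[Le Coz \& Gournay]\label{tsolv}
Let $G$ be a finitely generated solvable group, let $\eps\in(0,1)$ and $c>0$.
If $\Sep_G(n)\le c\,n^{1-\eps}$ for all large $n$, then $G$ is virtually nilpotent.
\end{thm}

Their proof locates a hard-to-cut set in a range of sizes over which $\Lambda$
drops by a fixed factor. The resulting bound deteriorates with the length of the
range, so this length has to be controlled. That requires a chain of ``optimal
integers'', a comparison of ``geometric decay functions'', and an upper bound on
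$\Lambda$. The upper bound comes from the isoperimetric profile of free solvable
groups, due to Saloff-Coste \& Zheng, and from the monotonicity of $\Lambda$ under
quotients; see \cite[\S3.2 and \S4.4]{LG}.

The purpose of this note is to remove all of these steps. Cutting one set once gives
\[
 \Lambda(n)-\Lambda(2n)\le 2c\,n^{-\eps}\qquad\text{for \emph{every} } n .
\]
The right-hand side is summable over $n,2n,4n,\dots$ So as soon as $\Lambda$ tends
to $0$, at whatever speed, it is $O(n^{-\eps})$. A count of translates then bounds
the size $b_r$ of the ball of radius $r$ by a power of $r$. Solvability plays no
part in this, and we obtain more than Theorem \ref{tsolv}.

\begin{thm}\label{tamen}
Let $G$ be a finitely generated amenable group, let $\eps\in(0,1)$ and $c>0$.
If $\Sep_G(n)\le c\,n^{1-\eps}$ for all large $n$, then $b_r=O(r^{1/\eps})$.
In particular $G$ is virtually nilpotent.
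\end{thm}

See \S\ref{smain} for the complete proof. Such an extension was considered unlikely
in \cite[\S4.5]{LG}, because $\Lambda$ can decay arbitrarily slowly among amenable
groups, and we have not found it in the literature. The closest result we know is
due to Tessera \cite{Tes}: an amenable group with a regular map to
$\mathbb H^d\times\mathbb R^k$ is virtually nilpotent, of growth degree at most
$d+k-1$. His argument also draws on the comparison of profiles in \cite{LG}.
A comparison in the opposite direction, $\Sep(n)/n=O(\Lambda(n))$ on
vertex-transitive graphs, was proved by Mukherjee \cite{Muk}.

The ingredients of our proof are not new. The edge count in Lemma \ref{lcut} is
the one behind \cite[Lemma 3.2]{LG}, and Lemma \ref{lcount} is the inequality of
Coulhon \& Saloff-Coste \cite{CS}; both are proved here in full. Adding up the
cost of cuts over geometric scales goes back to Lipton \& Tarjan \cite{LT}. What we
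contribute is to state the first lemma at every scale, and to sum it to infinity so
that the upper bound on $\Lambda$ becomes a conclusion instead of an input.

The same inequality gives the general comparison theorem of \cite{LG}, and its
applications to power and logarithmic decay, in a few lines each.

\begin{thm}\label{ttable}
Let $\Gamma$ be an infinite connected amenable graph of bounded degree.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
Further assumption & $\Sep(N)/N$ is at least & for\\
\hline
$\Lambda(n)\asymp n^{-1/d}$ & $\kappa\,N^{-1/d}$ & all large $N$\\
\hline
none & $\Lambda(N)/(\log N)^{1+\delta}$ & infinitely many $N$\\
\hline
$\Lambda(n)=O((\log n)^{-a})$ & $\kappa\,\Lambda(N)/\log N$ & infinitely many $N$\\
\hline
Cayley graph, exponential growth & $\kappa/(\log N)^{2}$ & infinitely many $N$\\
\hline
\end{tabular}
\end{center}
Here $a,d,\delta>0$ are arbitrary and $\kappa>0$ does not depend on $N$.
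\end{thm}

See Propositions \ref{ppow} and \ref{plog} for details. The upper bounds and the
local profiles studied in \cite{LG} are not discussed here.

\medskip
{\it Organisation of the paper:} Notation and the classical facts we quote are in
\S\ref{sdef}. Theorems \ref{tsolv} and \ref{tamen} are proved in \S\ref{smain},
which does not depend on anything after it. Further lower bounds, and the limits of
Theorem \ref{tamen}, are the subject of \S\ref{sappl}. We close with a question in
\S\ref{sques}.

%____________________
\section{Definitions}\label{sdef}
%____________________

Graphs are infinite, connected and of bounded degree, and logarithms are in base $2$.
Edges are unoriented; counting both orientations would double both profiles.
For disjoint sets of vertices $A$ and $B$, let $e(A,B)$ be the number of edges
between them. Let $\del A$ be the set of edges with exactly one endpoint in $A$.

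\begin{defn}[Isoperimetric profile]
For an integer $n\ge1$, put
\[
 \Lambda(n)=\min_{1\le|A|\le n}\frac{|\del A|}{|A|}.
\]
The graph is {\bf amenable} if $\Lambda(n)\to0$.
\end{defn}

The minimum exists because the ratio takes finitely many values. The function
$\Lambda$ is positive and non-increasing.

\begin{defn}[Cheeger constant]
For a finite set of vertices $F$ with $|F|\ge2$, put
\[
 h(F)=\min_{A\subset F,\ 1\le|A|\le|F|/2}\frac{e(A,F\setminus A)}{|A|}.
\]
If $|F|=1$, put $h(F)=0$.
\end{defn}

A group $G$ with a finite symmetric generating set $S$ is identified with its Cayley
graph, which joins $x$ to $xs$ for $s\in S$. Finite groups satisfy the conclusions
of Theorems \ref{tsolv} and \ref{tamen} trivially, so we assume $G$ infinite. We
write $B_r$ for the set of elements of length at most $r$, and $b_r=|B_r|$.
The proof quotes only the following two classical facts.

\begin{fac}\label{famen}
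Solvable groups are amenable, and a finitely generated group is amenable if and only
if its Cayley graph is (F\o lner \cite{Fol}).
\end{fac}

\begin{fac}\label{fgrowth}
A finitely generated solvable group with $b_r=O(r^d)$ for some $d$ is virtually
nilpotent (Milnor \cite{Mil}, Wolf \cite{Wol}). The same holds without solvability
(Gromov \cite{Gro}).
\end{fac}

%____________________
\section{Upper bound on the growth from separation}\label{smain}
%____________________

\subsection{Cutting one set}

\begin{lem}\label{lcut}
In any graph, for all integers $1\le n<m\le2n$, there is an integer $N\in(n,m]$ such that
\[
 \boxed{\ \Lambda(n)-\Lambda(m)\le 2\,\frac{\Sep(N)}{N}.\ }
\]
\end{lem}

\begin{proof}
Choose $F$ with $1\le|F|\le m$ and $|\del F|=\Lambda(m)|F|$. If $|F|\le n$, then
$\Lambda(n)=\Lambda(m)$ and any $N$ will do. Otherwise put $N=|F|$, let $A\subset F$
realise $h(F)$, and let $B=F\setminus A$. Since $|A|\le n$ and $|B|\le m$,
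\begin{align*}
 \Lambda(n)|A|+\Lambda(m)|B|
 &\le|\del A|+|\del B|=|\del F|+2e(A,B)\\
 &=\Lambda(m)\bigl(|A|+|B|\bigr)+2h(F)|A|.
\end{align*}
Hence $\Lambda(n)-\Lambda(m)\le2h(F)\le2\Sep(N)/N$.
\end{proof}

\subsection{Counting translates}

\begin{lem}[Coulhon \& Saloff-Coste]\label{lcount}
In a Cayley graph, $\Lambda(n)\ge\frac1{2r}$ whenever $1\le n\le b_r/2$.
\end{lem}

\begin{proof}
Let $1\le|A|\le b_r/2$. As $\sum_{g\in G}|Ag\cap A|=|A|^2$, some $g\in B_r$ has
$|Ag\cap A|\le|A|^2/b_r\le|A|/2$, that is, $|Ag\setminus A|\ge|A|/2$.
On the other hand, for $u\in G$ and $s\in S$,
\[
 |Aus\setminus A|\le|Aus\setminus As|+|As\setminus A|\le|Au\setminus A|+|\del A|.
\]
By induction on the length of $g$, we get $|Ag\setminus A|\le r|\del A|$.
So $|\del A|/|A|\ge\frac{1}{2r}$.
\end{proof}

\subsection{Summing over all scales}

\begin{proof}[Proof of Theorems \ref{tsolv} and \ref{tamen}]
In both cases $\Lambda(n)\to0$, by Fact \ref{famen}. Increase $c$ so that
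$\Sep(N)\le cN^{1-\eps}$ for every $N\ge1$. Lemma \ref{lcut} gives
$\Lambda(n)-\Lambda(2n)\le2c\,n^{-\eps}$ for every $n\ge1$. Therefore
\[
 \Lambda(n)=\sum_{k\ge0}\bigl(\Lambda(2^kn)-\Lambda(2^{k+1}n)\bigr)\le K n^{-\eps},
 \qquad\text{where } K=\frac{2c}{1-2^{-\eps}}.
\]
For $r\ge1$, take $n=\lfloor b_r/2\rfloor\ge b_r/3$. Lemma \ref{lcount} gives
$\frac1{2r}\le K(b_r/3)^{-\eps}$, that is,
\[
 \boxed{\ b_r\le3\,(2Kr)^{1/\eps}.\ }
\]
By Fact \ref{fgrowth}, $G$ is virtually nilpotent.
\end{proof}

For Theorem \ref{tsolv}, the last line uses only the theorem of Milnor and Wolf.

%____________________
\section{Applications}\label{sappl}
%____________________

\subsection{Comparison over a finite range}

Stopping the sum at a finite scale gives a statement that holds in every graph.

\begin{thm}\label{tfinite}
For all integers $1\le n<m$, there is an integer $N\in(n,m]$ such that
\[
 \boxed{\ \frac{\Sep(N)}{N}\ge\frac{\Lambda(n)-\Lambda(m)}{2\lceil\log(m/n)\rceil}.\ }
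\]
Moreover, $\Sep(m)\ge\frac n4\bigl(\Lambda(n)-\Lambda(m)\bigr)$.
\end{thm}

\begin{proof}
Let $k=\lceil\log(m/n)\rceil$. Put $n_i=2^in$ for $0\le i<k$, and $n_k=m$.
Lemma \ref{lcut} provides $N_i\in(n_i,n_{i+1}]$ with
\[
 \Lambda(n)-\Lambda(m)\le2\sum_{i=0}^{k-1}\frac{\Sep(N_i)}{N_i}.
\]
The largest term gives the first claim. The second follows from
$\Sep(N_i)/N_i\le2^{-i}\Sep(m)/n$.
\end{proof}

\begin{remk}
If $\Lambda(m)\le(1-\eps)\Lambda(n)$ with $\eps\in(0,1)$, then $m>n$, and we obtain
$N\in(n,m]$ with
\[
 \frac{\Sep(N)}{N}\ge\frac{\eps\,\Lambda(n)}{2\log(m/n)+2}.
\]
This contains the general comparison theorems \cite[Theorems 3.4 and 3.8]{LG}. Those
have a smaller right-hand side and a longer range for $N$, and they assume either a
bound on the gaps between optimal integers or a symmetry of the graph.
\end{remk}

\subsection{Power decay of the isoperimetric profile}

\begin{prop}\label{ppow}
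Suppose $C_1n^{-\alpha}\le\Lambda(n)\le C_2n^{-\beta}$ for all $n\ge1$, where the
four constants are positive. Then there is $\kappa>0$ such that
$\Sep(m)\ge\kappa\,m^{\beta(1-\alpha)/\alpha}$ for all large $m$.
\end{prop}

\begin{proof}
Define $t>0$ by $C_1t^{-\alpha}=2C_2m^{-\beta}$, and let $n=\lfloor t\rfloor$. For large
$m$ we have $n\ge t/2\ge1$. Also $\Lambda(n)\ge C_1t^{-\alpha}\ge2\Lambda(m)$, so $n<m$.
Theorem \ref{tfinite} gives $\Sep(m)\ge n\Lambda(n)/8\ge C_1t^{1-\alpha}/16$, and $t$ is
a constant multiple of $m^{\beta/\alpha}$.
\end{proof}

The case $\alpha=\beta$ is \cite[Proposition 4.1]{LG}. For $\beta<\alpha<1$ we obtain
\cite[Proposition 4.3]{LG} without its logarithmic loss, and with the exponent that is
reserved there for graphs with symmetries.

\subsection{Logarithmic and slower decay}

\begin{prop}\label{plog}
Let $\Gamma$ be an amenable graph. Each inequality below holds for infinitely many $N$.
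\begin{enumerate}
\item For any $\delta>0$, $\ \Sep(N)/N\ge\Lambda(N)/(\log N)^{1+\delta}$.
\item If $\Lambda(n)=O((\log n)^{-a})$ with $a>0$, then
 $\Sep(N)/N\ge\frac a4\,\Lambda(N)/\log N$.
\item If $\Gamma$ is a Cayley graph and $b_r\ge K_1\exp(K_2r^a)$ for all $r$, with
 $K_1,K_2>0$ and $a\in(0,1]$, then $\Sep(N)/N\ge\kappa/(\log N)^{1+1/a}$, for some
 constant $\kappa>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\lambda_k=\Lambda(2^k)$. By Lemma \ref{lcut}, there are integers $N_k>2^k$ with
\[
 \lambda_k-\lambda_{k+1}\le2\Sep(N_k)/N_k .
\]
Note that $\log N_k>k$ and $\Lambda(N_k)\le\lambda_k$. In each case, suppose that the
inequality fails for all large $N$.

1. For large $k$ we have $\lambda_{k+1}\ge(1-2k^{-1-\delta})\lambda_k$. Since
$\sum k^{-1-\delta}$ converges, $\lambda_k$ has a positive limit. This contradicts
amenability.

2. For large $k$ we have $\lambda_{k+1}\ge(1-\frac{a}{2k})\lambda_k$, so $\lambda_k$ is
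at least a positive multiple of $k^{-a/2}$. This contradicts $\lambda_k=O(k^{-a})$.

3. Some $r=O(k^{1/a})$ satisfies $b_r\ge2^{k+1}$, so Lemma \ref{lcount} gives $c>0$ with
$\lambda_k\ge c\,k^{-1/a}$ for all $k\ge1$. Take $\kappa=c/(4a)$. As $\lambda_k\to0$, for
large $k$ we get
\[
 c\,k^{-1/a}\le\lambda_k\le2\kappa\sum_{j\ge k}j^{-1-1/a}\le\tfrac c2\,(k-1)^{-1/a},
\]
which is false for large $k$.
\end{proof}

Item 2 gives the first and third rows of the table in \cite[Theorem 1.6]{LG}. Item 1
gives the other two rows, with no assumption on the rate of decay. Item 3 contains the
lower bound for groups of intermediate growth in \cite[Theorem 1.5]{LG}, and with $a=1$
it gives the last row of Theorem \ref{ttable}.

\subsection{Regular maps to hyperbolic space}

We recover \cite[Corollary 1.8]{LG}, in the stronger form due to Tessera \cite{Tes}.

\begin{cor}
Let $d\ge3$. If a finitely generated amenable group has a regular map to $\mathbb H^d$,
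then $b_r=O(r^{d-1})$ and the group is virtually nilpotent.
\end{cor}

\begin{proof}
A bounded degree graph quasi-isometric to $\mathbb H^d$ has separation profile
$O(n^{1-1/(d-1)})$, and such a bound passes to the source of a regular map
\cite[Proposition 4.1 and Lemma 1.3]{BST}. Apply Theorem \ref{tamen} with
$\eps=1/(d-1)$.
\end{proof}

Since $\mathbb H^2\subset\mathbb H^3$, virtual nilpotence follows for $d=2$ as well.

\subsection{Limitations of Theorem \ref{tamen}}

The exponent $1/\eps$ cannot be lowered, since $\Z^d$ has
$\Sep(n)\asymp n^{1-1/d}$ \cite{BST}. Amenability cannot be dropped, since free groups
have bounded separation profile. Finally, it is not enough to assume the bound on
$\Sep(n)$ for infinitely many $n$. Indeed, Hume \& Mackay \cite[Theorem 1.4 and \S4]{HM}
exhibit finitely generated elementary amenable groups whose profile grows as slowly as
one wishes along a subsequence. These groups are not finitely presentable, hence not
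virtually nilpotent.

%____________________
\section{Questions}\label{sques}
%____________________

By Proposition \ref{plog}, every amenable group of exponential growth has
$\Sep(n)\ge\kappa n/(\log n)^2$ infinitely often. The lamplighter group $\Z_2\wr\Z$ has
$\Sep(n)\asymp n/\log n$ \cite{HMT}. We do not know whether the extra logarithm can
really occur.

\begin{ques}
Does every finitely generated amenable group of exponential growth satisfy
$\displaystyle\limsup_{n\to\infty}\Sep(n)\log n/n>0$?
\end{ques}

For solvable groups, this is essentially \cite[Question 4.20]{LG}. A positive answer
would need more than Lemma \ref{lcut}: when $\Lambda(n)=1/\log n$, the difference
$\Lambda(n)-\Lambda(2n)$ is only of order $1/(\log n)^2$.

\begin{thebibliography}{99}

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar,
\emph{On the separation profile of infinite graphs},
Groups Geom. Dyn. \textbf{6} (2012), 639--658.

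\bibitem{CS} T.~Coulhon and L.~Saloff-Coste,
\emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es},
Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{Fol} E.~F\o lner,
\emph{On groups with full Banach mean value},
Math. Scand. \textbf{3} (1955), 243--254.

\bibitem{Gro} M.~Gromov,
\emph{Groups of polynomial growth and expanding maps},
Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{H} D.~Hume,
\emph{A continuum of expanders},
Fund. Math. \textbf{238} (2017), 143--152.

\bibitem{HM} D.~Hume and J.~M.~Mackay,
\emph{Poorly connected groups}, arXiv:1904.04639.

\bibitem{HMT} D.~Hume, J.~M.~Mackay and R.~Tessera,
\emph{Poincar\'e profiles of Lie groups and a coarse geometric dichotomy},
Geom. Funct. Anal. \textbf{32} (2022), 1063--1133.

\bibitem{LG} C.~Le Coz and A.~Gournay,
\emph{Separation profiles, isoperimetry, growth and compression},
arXiv:1910.11733 (2019). Published version: Ann. Inst. Fourier \textbf{73} (2023), 1627--1675.

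\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan,
\emph{Applications of a planar separator theorem},
SIAM J. Comput. \textbf{9} (1980), 615--627.

\bibitem{Mil} J.~Milnor,
\emph{Growth of finitely generated solvable groups},
J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem{Muk} M.~Mukherjee,
\emph{Exact versus monotone isoperimetric profiles of finitely generated groups},
arXiv:2509.22260.

\bibitem{Tes} R.~Tessera,
\emph{On coarse embeddings of amenable groups into hyperbolic graphs},
arXiv:2010.07205.

\bibitem{Wol} J.~A.~Wolf,
\emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds},
J. Differential Geom. \textbf{2} (1968), 421--446.

\end{thebibliography}

\end{document}
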